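\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\begin{document}
\title[Convexity of the positivity region of ${}_1F_2$]
{A proof of the convexity of the positivity region of ${}_1F_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For $a>0$, let $\mathcal P_a$ be the set of pairs $(b,c)$ of positive
numbers such that
$$
{}_1F_2(a;b,c;-x)\geq0,\quad x\geq0.
$$
We prove that $\mathcal P_a$ is convex for every $a>0$, and that its
boundary has nonvanishing curvature outside one known line segment.
The case $a=1$ gives the convexity of the positivity region of Lommel's
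function. As in the proof of Askey's convexity conjecture by Castillo
and Yakubovich, the slope of the boundary is a weighted mean and its
derivative contains a covariance. We find the sign of this covariance
by counting zeros for a differential equation of the third order.
No machine computation is needed.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

In 1975, Fields and Ismail \cite{FI} and Gasper \cite{Gasper} studied
the parameters for which a function ${}_1F_2$ keeps its sign on the
negative axis. For fixed $a>0$, the problem concerns the set
$$
\mathcal P_a=\{(b,c)\in(0,\infty)^2:
{}_1F_2(a;b,c;-x)\geq0\ \text{for all }x\geq0\}.
$$
The case $a=1$ is Steinig's problem on the sign of Lommel's function
\cite{Steinig}. The case $c=a+1$ is the Askey--Szeg\H{o} problem on
integrals of Bessel functions \cite{Askey,Makai}.

Put
$$
b_0=\min\{2a,a+1/2\},\quad c_0=\max\{2a,a+1/2\}.
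$$
Cho and Yun \cite{CY} (see also \cite[Theorem~4.1]{CCY}) proved that
every point of $\mathcal P_a$ satisfies
\begin{equation}\label{eq:necessary}
b>a,\quad c>a,\quad b+c\geq3a+\frac12,
\end{equation}
and that $\mathcal P_a$ contains the convex hull of the two quadrants
\begin{equation}\label{eq:quadrants}
\{b\geq b_0,\ c\geq c_0\},\quad \{b\geq c_0,\ c\geq b_0\}.
\end{equation}
Cho, Chung, and Yun \cite[Theorem~4.2]{CCY} showed that
\eqref{eq:necessary} together with $2(b-a)(c-a)\geq a$ is sufficient.
Thus $\mathcal P_a$ lies between two explicit convex sets. Kadankova,
Simon, and Wang \cite{KSW} studied the same region as the domain of
existence of certain random variables with moments of Gamma type.
To the best of our knowledge, the question whether $\mathcal P_a$ itself
is convex originates in that work, and it has not been decided for any
value of $a$. The closest result is the proof of Askey's convexity
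conjecture by Castillo and Yakubovich \cite{CastilloYakubovich}. It
concerns the plane $c=a+1$, along which $a$ varies. We answer the question
for every $a$.

\begin{theorem}\label{thm:main}
Let $a>0$. For $b,c>0$, put
$$
{}_1F_2(a;b,c;-x)=\sum_{k=0}^\infty
\frac{(a)_k}{(b)_k(c)_k}\frac{(-x)^k}{k!},
$$
where $(a)_k=a(a+1)\cdots(a+k-1)$. The set $\mathcal P_a$ of pairs
$(b,c)$ for which this function is nonnegative on $[0,\infty)$ is
convex. More precisely, there is an even convex function $h_a$ on
$\mathbb R$ such that
$$
\mathcal P_a=\{(b,c):b+c\geq h_a(c-b)\}.
$$
It equals $3a+1/2$ for $|\delta|\leq|a-1/2|$. For $\delta>|a-1/2|$ it is
real analytic and satisfies
$$
0<h_a'(\delta)<1,\quad h_a''(\delta)>0.
$$
\end{theorem}

The plan of the proof comes from \cite{CastilloYakubovich}. On the
boundary, a positive function reaches a double zero. One differentiation
of this condition writes the slope as a mean with respect to a positive
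weight. A second differentiation gives explicit terms and a covariance,
and the covariance has a sign if the weight moves monotonically in the
sense of likelihood ratios. In \cite{CastilloYakubovich} that
monotonicity is obtained from bounds for a Bessel zero and its
derivative. Here the double zero is not a Bessel zero, and we never
estimate its derivative. We show instead that a plane curve attached to
the differential equation is strictly convex. A line meets this curve
at most twice, and Rolle's theorem turns this fact into the required
monotonicity.

Section~\ref{sec:contact} derives the identities at a double zero.
Section~\ref{sec:curvature} deduces Theorem~\ref{thm:main} from three
propositions and gives two applications. The propositions are proved in
Sections~\ref{sec:branch}, \ref{sec:energy}, and~\ref{sec:ratio}.
The results of \cite{CY} quoted above are used only for the straight part
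of the boundary.

Theorem~\ref{thm:main} and the theorem of \cite{CastilloYakubovich}
concern different plane sections of one set in $(a,b,c)$-space. That set
is not convex (Remark~\ref{rem:space}), so the parameter $a$ cannot be
left free in our statement.

\section{The double zero and a weighted mean}\label{sec:contact}

Throughout, $a>0$ is fixed, $F(x)={}_1F_2(a;b,c;-x)$, and
$\theta=x\,d/dx$. The defining series shows that
\begin{equation}\label{eq:ode}
\theta(\theta+b-1)(\theta+c-1)F+x(\theta+a)F=0.
\end{equation}
For $b_1>b$, termwise use of Euler's beta integral gives
\begin{equation}\label{eq:beta}
{}_1F_2(a;b_1,c;-x)=\frac1{B(b,b_1-b)}
\int_0^1v^{b-1}(1-v)^{b_1-b-1}F(xv)\,dv.
\end{equation}
Hence, if $F\geq0$, increasing $b$ or $c$ makes $F$ strictly positive on
$[0,\infty)$.

We call a triple $(b,c,X)$ of positive numbers a \emph{first contact} if
$$
F(X)=F'(X)=0,\quad F'(x)<0\ \text{ for }0\leq x<X.
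$$
At a first contact we put $f(v)=F(Xv)$, so that $f>0$ on $[0,1)$. The
operator $\theta$ equals $v\,d/dv$, and $f$ solves $Lf=0$, where
\begin{equation}\label{eq:L}
L=\theta(\theta+b-1)(\theta+c-1)+Xv(\theta+a).
\end{equation}
For $z>0$, define
$$
M(z)=\int_0^1v^{z-1}f(v)\,dv,\quad
\Phi(z)=\int_0^1\frac{v^{z-1}f(v)}{1-v}\,dv.
$$
The next lemma is modelled on the identities of
\cite[Section~2]{CastilloYakubovich}.

\begin{lemma}[The local branch]\label{lem:local}
At a first contact, $K=f''(1)$ is positive, and
\begin{gather}
f(v)=\frac K2(1-v)^2
\left\{1+\frac{b+c+1}3(1-v)+O((1-v)^2)\right\},\label{eq:taylor}\\
K=X(b-a)M(b)=X(c-a)M(c).\label{eq:moments}
\end{gather}
In particular, $b,c>a$. The nearby solutions of $F(X)=F'(X)=0$ form a
real analytic curve $b=\varphi(c)$, $X=X(c)$. They are first contacts,
and
\begin{equation}\label{eq:slope}
\sigma:=-\varphi'(c)=\frac{\Phi(c)}{\Phi(b)}=\int_0^1v^{c-b}\,dm(v),
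\end{equation}
where $m$ is the probability measure
$$
dm(v)=\frac{v^{b-1}f(v)}{\Phi(b)(1-v)}\,dv,\quad 0<v<1.
$$
\end{lemma}

\begin{proof}
Written out, the equation $Lf=0$ is
$$
v^2f'''+(b+c+1)vf''+(bc+Xv)f'+aXf=0.
$$
Uniqueness for the initial value problem at $v=1$ gives $K\neq0$, and
$K>0$ because $f>0$ on $[0,1)$. The equation also gives
$f'''(1)=-(b+c+1)K$, which is \eqref{eq:taylor}.

Put $\phi=\theta(\theta+b-1)f$. Then $\phi=O(v)$ at zero, $\phi(1)=K$, and
$$
0=v^{c-2}Lf=(v^{c-1}\phi)'+Xv^{c-1}(\theta+a)f.
$$
Integration over $(0,1)$ gives $K=X(c-a)M(c)$. The other half of
\eqref{eq:moments} follows by symmetry.

Since
$$
\frac{\partial}{\partial b}\frac1{(b)_k}
=\frac1{(b)_k}\int_0^1\frac{v^{b-1}(v^k-1)}{1-v}\,dv,
$$
termwise differentiation and $F(X)=0$ give
$\partial F/\partial b=\Phi(b)$ and $\partial F/\partial c=\Phi(c)$ at
$x=X$. The Jacobian of $(F,F')$ with respect to $(b,x)$ is therefore
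$\Phi(b)F''(X)>0$. The analytic implicit-function theorem yields the
curve. The function $F'(x)/(x-X)$ is positive on $[0,X]$, and it remains
so along the curve near the given point. Thus the nearby solutions are
first contacts. Differentiating $F(X)=0$ along the curve gives
\eqref{eq:slope}.
\end{proof}

We now define the plane curve mentioned in the introduction. At a first
contact, put
\begin{equation}\label{eq:ZY}
G=-F',\quad Z=-\frac{xG'}G,\quad Y=\frac{aF}G-x,\quad 0\leq x<X.
\end{equation}
Then $Z(0)=0$ and $Y(0)=bc$. Also $Z\to\infty$ as $x\uparrow X$, because
the zero of $G$ at $X$ is simple. Equation \eqref{eq:ode} says that
$(\theta+b)(\theta+c)G=YG$. Together with $\theta F=-xG$, this gives
\begin{equation}\label{eq:system}
\begin{aligned}
\theta Z&=(Z-b)(Z-c)-Y,\\
\theta Y&=YZ+x(Z-a-1).
\end{aligned}
\end{equation}
A first contact is called \emph{regular} if
$$
\theta Z>0\quad\text{and}\quad\frac{d^2Y}{dZ^2}>0,\quad 0<x<X.
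$$

One first contact is explicit. For $(b,c)=(b_0,c_0)$, the product formula
for Bessel functions \cite[(10.8.3)]{DLMF} gives
\begin{equation}\label{eq:square}
F(x)={}_0F_1(;a+1/2;-x/4)^2.
\end{equation}
Let $X_0=j_{a-1/2,1}^2$, where $j_{\nu,1}$ is the first positive zero of
$J_\nu$. The function $G$ is a positive multiple of
${}_0F_1(;a+1/2;-x/4)\,{}_0F_1(;a+3/2;-x/4)$. The product representation
of $J_\nu$ and the interlacing of Bessel zeros \cite[Section~10.21]{DLMF}
show that
\begin{equation}\label{eq:product}
G(x)=G(0)\prod_{j=1}^\infty\left(1-\frac x{x_j}\right),
\quad X_0=x_1<x_2<\cdots,\quad \sum_j\frac1{x_j}<\infty.
\end{equation}
So $(b_0,c_0,X_0)$ is a first contact.

\section{The sign of the curvature}\label{sec:curvature}

This section contains the proof of Theorem~\ref{thm:main}, apart from
three propositions which we state first.

\subsection{Three properties of the branch}

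\begin{proposition}\label{prop:branch}
The curve of Lemma~\ref{lem:local} through $(b_0,c_0,X_0)$ continues
analytically to all $c\geq c_0$, and each of its points
$(\varphi(c),c,X(c))$ is a regular first contact.
\end{proposition}

We call this curve the branch. On it, $b$ stands for $\varphi(c)$, and a
dot denotes the derivative with respect to $c$ with $v$ fixed. By
\eqref{eq:slope}, $\varphi$ decreases strictly. Therefore, for $c>c_0$,
\begin{equation}\label{eq:position}
a<b<b_0\leq c_0<c,\quad 0<\sigma<1,\quad p:=b+c-3a-\frac12>0.
\end{equation}
The last inequality holds because $p=0$ at $c_0$ and $\dot p=1-\sigma$.

\begin{proposition}\label{prop:positive}
On the branch, for $c>c_0$, one has $F(x)>0$ for all $x\geq0$ other
than $X$.
\end{proposition}

Since $f(1)=f'(1)=0$ for every $c$, the function $\dot f$ vanishes at
least to the second order at $v=1$. Hence $\dot f/f$ is analytic on
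$[0,1]$.

\begin{proposition}\label{prop:ratio}
On the branch, for $c>c_0$, the function $\dot f/f$ is strictly
decreasing on $[0,1]$.
\end{proposition}

\subsection{The covariance term}

\begin{lemma}[Strict curvature]\label{lem:curvature}
For $c>c_0$, one has $\varphi''(c)>0$.
\end{lemma}

\begin{proof}
Put $\delta=c-b>0$. By \eqref{eq:slope},
\begin{equation}\label{eq:vanishing}
\int_0^1(v^{c-1}-\sigma v^{b-1})\frac{f(v)}{1-v}\,dv=0
\end{equation}
for every $c$. The quotient $f(v)/(1-v)$ is analytic in $(v,c)$, and
$v^{b-1}\log v$ is integrable locally uniformly in $c$. We may therefore
differentiate under the integral. Using $\dot b=-\sigma$ and
$\dot\sigma=-\varphi''$, and dividing by $\Phi(b)$, we obtain
\begin{equation}\label{eq:curvature}
\varphi''(c)=\int_0^1(v^\delta+\sigma^2)\log\frac1v\,dm
-\int_0^1(v^\delta-\sigma)\frac{\dot f}f\,dm.
\end{equation}
The first integral is positive. The second is the covariance of
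$v^\delta$ and $\dot f/f$. By \eqref{eq:vanishing}, it is unchanged if
we subtract from $\dot f/f$ its value at $v_0=\sigma^{1/\delta}$. After
this subtraction, Proposition~\ref{prop:ratio} shows that the integrand
is negative for $v\neq v_0$. Hence $\varphi''(c)>0$.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The function $h_a$.}
Put $\delta_0=c_0-b_0=|a-1/2|$. The map $c\mapsto\delta=c-\varphi(c)$ has
derivative $1+\sigma>1$, so it carries $[c_0,\infty)$ onto
$[\delta_0,\infty)$. Define $h_a(\delta)=c+\varphi(c)$ there, put
$h_a=3a+1/2$ on $[0,\delta_0]$, and extend $h_a$ evenly. The two
definitions agree at $\delta_0$. For $\delta>\delta_0$, the function is
real analytic, and \eqref{eq:position} and Lemma~\ref{lem:curvature} give
$$
h_a'(\delta)=\frac{1-\sigma}{1+\sigma}\in(0,1),\quad
h_a''(\delta)=\frac{2\varphi''(c)}{(1+\sigma)^3}>0.
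$$
Thus $h_a$ is convex on $\mathbb R$.

\emph{Identification of the region.}
By symmetry, let $\delta=c-b\geq0$. Suppose first that
$\delta\leq\delta_0$. The condition $b+c\geq3a+1/2$ is necessary by
\eqref{eq:necessary}. It is sufficient because it places $(b,c)$ in the
convex hull of the quadrants \eqref{eq:quadrants}.

Suppose now that $\delta>\delta_0$, and let $(b_*,c_*)$ be the point of
the branch with $c_*-b_*=\delta$. It belongs to $\mathcal P_a$ by
Proposition~\ref{prop:positive}. If $b+c\geq h_a(\delta)$, then
$b\geq b_*$ and $c\geq c_*$, so $(b,c)\in\mathcal P_a$ by
\eqref{eq:beta}. If $b+c<h_a(\delta)$, then $b<b_*$ and $c<c_*$. In that
case, $(b,c)\in\mathcal P_a$ would make ${}_1F_2(a;b_*,c_*;-x)$ strictly
positive, whereas this function has a zero.

So $\mathcal P_a$ is the epigraph of the convex function $h_a$ in the
coordinates $c-b$ and $b+c$.
\end{proof}

\subsection{Two applications}

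\begin{corollary}\label{cor:applications}
\emph{(i)} For real $\kappa,\nu$ with $|\nu|<\kappa+1$, Lommel's function
$s_{\kappa,\nu}$ is nonnegative on $(0,\infty)$ if and only if
$\kappa\geq h_1(\nu)-3$. These pairs $(\kappa,\nu)$ form a convex set.

\emph{(ii)} For each $\rho>-1$, the pairs
$(\alpha,\gamma)\in(-1,\infty)^2$ such that
$$
\int_0^x(x^2-t^2)^\gamma t^{\rho-\alpha}J_\alpha(t)\,dt\geq0,\quad x>0,
$$
form a convex set.
\end{corollary}

\begin{proof}
By \cite[Section~11.9(i)]{DLMF}, $s_{\kappa,\nu}(x)$ is a positive
multiple of
$$
{}_1F_2\left(1;\frac{\kappa-\nu+3}2,\frac{\kappa+\nu+3}2;
-\frac{x^2}4\right).
$$
Termwise integration shows that the integral in (ii) is a positive
multiple of ${}_1F_2(a;\alpha+1,a+\gamma+1;-x^2/4)$ with $a=(\rho+1)/2$.
Theorem~\ref{thm:main} applies in both cases.
\end{proof}

\begin{remark}\label{rem:space}
The set of all $(a,b,c)$ with $(b,c)\in\mathcal P_a$ is not convex. By
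\eqref{eq:square}, it contains $P=(1,3/2,2)$ and
$Q_s=(s^2,2s^2,s^2+1/2)$ for $0<s<1$. At the point $sP+(1-s)Q_s$ one has
$a,b\to0$, $a/b\to2/3$, and $c\to1/2$ as $s\downarrow0$. Hence $F(x)$
tends to $1+\frac23(\cos2\sqrt x-1)$, which equals $-1/3$ at
$x=\pi^2/4$.
\end{remark}

\section{Regularity along the branch}\label{sec:branch}

We prove Proposition~\ref{prop:branch} by continuity in $c$. Regularity
holds at the starting point and is an open condition. The main task is
to show that it survives a passage to the limit.

\subsection{Openness and the starting point}

\begin{lemma}\label{lem:open}
Regularity is an open condition along a curve of first contacts.
\end{lemma}

\begin{proof}
Let $H_2$ be the Wronskian of $G$ and $ZG=-xG'$. Let $H_3$ be the
Wronskian of $G$, $ZG$, and $YG=aF-xG$. Both are entire in $x$ and
continuous in $(b,c,x)$. One has
\begin{equation}\label{eq:wronskians}
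H_2=G^2\frac{dZ}{dx},\quad
\frac{d^2Y}{dZ^2}=\frac{G^3H_3}{H_2^3},
\end{equation}
the second formula being valid where $H_2\neq0$. So regularity means that
$H_2,H_3>0$ on $(0,X)$. It suffices to show that both are positive at $0$
and at $X$ for every first contact.

The series of $F$ gives $G(0)>0$, $G'(0)<0$, and $G''(0)>0$. Hence
$H_2(0)=-G(0)G'(0)>0$. Also $H_2(X)=XG'(X)^2>0$. The first equation of
\eqref{eq:system} can be written as
\begin{equation}\label{eq:third}
\frac{x^2G''}G=Y+(b+c+1)Z-bc.
\end{equation}
Therefore $d^2Y/dZ^2=2G(0)G''(0)/G'(0)^2>0$ at $x=0$, and $H_3(0)>0$.

Near $X$, put $w=X-x$. Then $Z=X/w+O(1)$ and $F/G=w/2+O(w^2)$. So $Y$ is
analytic in $1/Z$ at zero, with
$$
Y=-X+\frac{(a+2)X}{2Z}+O(Z^{-2}).
$$
It follows that $Z^3d^2Y/dZ^2\to(a+2)X$. Since $ZG\to-XG'(X)>0$, formula
\eqref{eq:wronskians} gives $H_3(X)>0$.
\end{proof}

\begin{lemma}\label{lem:start}
The first contact $(b_0,c_0,X_0)$ is regular.
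\end{lemma}

\begin{proof}
In the notation of \eqref{eq:product}, put $s_j=x/(x_j-x)$ and
$w_j=s_j(1+s_j)$ for $0<x<X_0$. Then $\theta s_j=w_j$ and
$\theta w_j=(1+2s_j)w_j$. Hence $Z=\sum s_j$ and
$D:=\theta Z=\sum w_j>0$. Since $d/dZ=D^{-1}\theta$, we find
$$
\frac{dD}{dZ}=1+\frac2D\sum_jw_js_j,\quad
\frac{d^2D}{dZ^2}=\frac2{D^2}\sum_jw_j^2
+\frac4{D^3}\sum_{i<j}w_iw_j(s_i-s_j)^2.
$$
By \eqref{eq:system}, $Y=(Z-b)(Z-c)-D$, and so
$$
\frac{d^2Y}{dZ^2}=\frac4{D^3}\sum_{i<j}w_iw_j\{D-(s_i-s_j)^2\}.
$$
Every term is positive, because $(s_i-s_j)^2<s_1^2<D$.
\end{proof}

\subsection{A series with positive coefficients}

The range $Z<a+1$ can be treated without any continuity argument.

\begin{lemma}\label{lem:series}
Let $(b,c,X)$ be a first contact with $b\leq a+1$, and let $x_*$ be the
first point at which $Z=a+1$. On $(0,x_*)$, one has $\theta Z>0$ and
$$
\frac{d^2}{dZ^2}\{x(Z-a-1)\}>0.
$$
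\end{lemma}

\begin{proof}
Put $\lambda=a+1-b\geq0$, $s=a+1-Z$, and
$$
U=\frac Zs,\quad T=\frac{c(b-Z)-Y}s.
$$
Both $U$ and $T$ are analytic and vanish at $x=0$. From
\eqref{eq:system} and $b-Z=s-\lambda$ we get
$$
\frac{\theta Z}s=T-Z+\lambda U,\quad c\,\theta Z+YZ=sT(c-Z).
$$
Moreover,
$$
\theta U=(1+U)\frac{\theta Z}s,\quad
\theta T=x-\frac{c\,\theta Z+YZ}s+T\frac{\theta Z}s.
$$
Since $(1+U)Z=(a+1)U$, these relations become
\begin{equation}\label{eq:riccati}
\begin{aligned}
(\theta+c)T&=x+T^2+\lambda UT,\\
(\theta+b)U&=T+UT+\lambda U^2.
\end{aligned}
\end{equation}
By induction on $n\geq1$, the coefficients of $x^n$ in $T$ and in $U$ are
positive. The function $U$ is meromorphic in the plane and has no pole on
$[0,x_*)$. By Pringsheim's theorem, its series converges on that interval.

Consequently, $V=1/s=(1+U)/(a+1)$ has positive first and second
derivatives on $(0,x_*)$. This gives $\theta Z>0$. The inverse function
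$x=\chi(V)$ satisfies $\chi''<0$, and therefore
$$
\frac{d^2}{dZ^2}\{x(Z-a-1)\}=-\frac{d^2}{ds^2}\{s\chi(1/s)\}
=-\frac{\chi''(1/s)}{s^3}>0.
$$
\end{proof}

\subsection{Limits of regular contacts}

\begin{lemma}\label{lem:closed}
Let $(b,c,X)$, with $0<b\leq a+1$ and $0<c,X<\infty$, be a limit of
regular first contacts. Then it is a regular first contact.
\end{lemma}

\begin{proof}
At a regular first contact $Z>0$, so $G$ decreases on $[0,X]$. In the
limit, $G$ is nonincreasing, analytic, and nonconstant, and
$F(X)=G(X)=0$. Hence $G>0$ on $[0,X)$, and we have a first contact with
$H_2,H_3\geq0$ on $[0,X]$. It remains to exclude interior zeros of $H_2$
and $H_3$. Put $\zeta=Z-a-1$.

\smallskip
\noindent\emph{The first derivative.}
Eliminating $Y$ from \eqref{eq:system} gives
\begin{equation}\label{eq:Zsecond}
\theta^2Z=(3Z-b-c)\theta Z-Z(Z-b)(Z-c)-x\zeta.
\end{equation}
Suppose that the nonnegative function $\theta Z$ vanishes at a point of
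$(0,X)$. There $\theta^2Z=0$ and $\theta^3Z\geq0$. Differentiating
\eqref{eq:Zsecond} gives $\theta^3Z=-x\zeta$ at that point, so
$\zeta\leq0$. Since $Z$ is nondecreasing, $\zeta<0$ is excluded by
Lemma~\ref{lem:series}. If $\zeta=0$, then \eqref{eq:Zsecond} shows that
$a+1$ is a root of $Z(Z-b)(Z-c)$. The constant $a+1$ then solves
\eqref{eq:Zsecond} with the same initial data as $Z$, contrary to
$Z(0)=0$. Thus $D=\theta Z>0$ on $(0,X)$.

\smallskip
\noindent\emph{The second derivative.}
We now regard $x$, $Y$, and $D$ as functions of $Z\in(0,\infty)$, and in
the rest of this proof primes refer to $Z$. We have $Y''\geq0$ and
$$
Dx'=x,\quad D=(Z-b)(Z-c)-Y,\quad DY'=YZ+x\zeta.
$$
Differentiate the last equation twice and use $D''=2-Y''$. The result is
\begin{equation}\label{eq:Ythird}
DY'''+(2D'-Y'-Z)Y''=(x\zeta)''=\frac{xN}{D^2},
\quad N=2D+(1-D')\zeta.
\end{equation}

Suppose that $Y''(Z_1)=0$. Then $Y'''(Z_1)=0$ and $Y^{(4)}(Z_1)\geq0$.
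Equation \eqref{eq:Ythird} and its derivative give
\begin{equation}\label{eq:touch}
N(Z_1)=0,\quad N'(Z_1)\geq0.
\end{equation}
But $N>0$ for $\zeta<0$ by Lemma~\ref{lem:series}, and $N=2D>0$ for
$\zeta=0$. So $\zeta>0$ at $Z_1$. The definition of $N$ gives
$$
\zeta N'-N=-2\left(D-\zeta D'+\frac{\zeta^2}2D''\right).
$$
At $Z_1$, where $Y''=0$, the expression in parentheses equals
$$
(a+1-b)(a+1-c)-\{Y(Z_1)-\zeta Y'(Z_1)\}.
$$
The quantity in braces is the value at $a+1$ of a tangent line to the
convex function $Y$, so it is at most $Y(a+1)$. The whole expression is
therefore at least $D(a+1)>0$. Hence $N'(Z_1)<0$, which contradicts
\eqref{eq:touch}.
\end{proof}

\subsection{Continuation}

\begin{proof}[Proof of Proposition~\ref{prop:branch}]
We first bound $X$ at a regular first contact. The right side of
\eqref{eq:third} is strictly convex in $Z$, and the left side is $O(Z^2)$
at zero. Both are therefore positive for $Z>0$. Thus $F'''=-G''<0$ on
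$(0,X)$, so that $f''\geq K$ and $f(v)\geq K(1-v)^2/2$ on $[0,1]$. Then
$M(c)\geq K/\{c(c+1)(c+2)\}$, and \eqref{eq:moments} yields
\begin{equation}\label{eq:Xbound}
X\leq\frac{c(c+1)(c+2)}{c-a}.
\end{equation}

By Lemmas~\ref{lem:local}, \ref{lem:open}, and~\ref{lem:start}, the curve
exists and is regular on a maximal interval $[c_0,c_1)$ with $c_1>c_0$.
On this interval, $a<\varphi\leq b_0\leq a+1/2$. Suppose that $c_1$ is
finite. By \eqref{eq:Xbound}, some sequence of points of the curve, with
$c\uparrow c_1$, converges to a triple $(b_1,c_1,X_1)$. Here $X_1>0$,
because $F(0)=1$.

Lemma~\ref{lem:closed} shows that the limit is a regular first contact.
By Lemmas~\ref{lem:local} and~\ref{lem:open}, a curve of regular first
contacts passes through it. This curve contains the late terms of the
sequence, so by local uniqueness it coincides with the original curve to
the left of $c_1$. This extends the original curve beyond $c_1$, a
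contradiction.
\end{proof}

\section{Positivity beyond the double zero}\label{sec:energy}

We use the classical quadratic form of a linear equation of the third
order; see \cite{Gregus}. Fix a point of the branch with $c>c_0$, and let
$v$ range over $(0,\infty)$. Put
$$
\mu=\frac{b+c-2}3,\quad \mu_2=\frac{c-2b+1}3,\quad
\mu_3=\frac{b-2c+1}3.
$$
These numbers have sum zero. Both for $a\leq1/2$ and for $a\geq1/2$, one
has $c_0-2b_0+1\geq0$ and $b_0-2c_0+1\leq0$. Hence \eqref{eq:position}
gives
\begin{equation}\label{eq:mu}
\mu_3<0<\mu_2.
\end{equation}
Set
$$
g=v^\mu f,\quad q=Xv+\mu_2\mu_3-\mu^2,\quad e=\mu\mu_2\mu_3.
$$
Since $a-\mu=1/2-p/3$, conjugating \eqref{eq:L} gives
\begin{equation}\label{eq:normal}
\mathcal L:=v^\mu Lv^{-\mu}
=\theta^3+q\theta+\left(\frac12-\frac p3\right)Xv-e,
\quad \mathcal Lg=0.
\end{equation}

\begin{lemma}\label{lem:energy}
The function
$$
E=g\,\theta^2g-\frac12(\theta g)^2+\frac12qg^2
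$$
is negative on $(0,1)$ and positive on $(1,\infty)$.
\end{lemma}

\begin{proof}
By \eqref{eq:normal},
$$
\theta E=\left(e+\frac{pXv}3\right)g^2.
$$
The factor in parentheses increases with $v$, because $p>0$, and the
zeros of $g$ are isolated. So $E$ is strictly increasing, possibly after
an initial interval on which it decreases. As $v\downarrow0$, one has
$E\sim\frac12\mu_2\mu_3v^{2\mu}$, which is negative by \eqref{eq:mu}.
Finally, $E(1)=0$. These three facts prove the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:positive}]
At a zero of $g$, one has $E=-(\theta g)^2/2\leq0$. By
Lemma~\ref{lem:energy}, $f$ has no zero in $(1,\infty)$. It is positive
there because $K>0$, and it is positive on $[0,1)$ at every first
contact.
\end{proof}

\section{Monotonicity of the likelihood ratio}\label{sec:ratio}

The proof of Proposition~\ref{prop:ratio} counts zeros by repeated use of
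Rolle's theorem, in the manner of P\'olya \cite{Polya}. Regularity allows
$L\dot f$ at most two zeros, while a critical point of $\dot f/f$ would
force three. We keep the notation of Section~\ref{sec:energy}.

\begin{proof}[Proof of Proposition~\ref{prop:ratio}]
\emph{At most two zeros.}
Differentiating $Lf=0$ along the branch gives
$$
-L\dot f=-\sigma\,\theta(\theta+c-1)f+\theta(\theta+b-1)f
+\dot Xv(\theta+a)f.
$$
With $x=Xv$, we have $\theta f=-xG$ and $(\theta+a)f=YG$. Hence
\begin{equation}\label{eq:forcing}
-L\dot f=xG\left\{(1-\sigma)Z-(b-\sigma c)+\frac{\dot X}XY\right\}.
\end{equation}
If $\dot X\neq0$, the expression in braces is strictly convex or strictly
concave in $Z$, by Proposition~\ref{prop:branch}. If $\dot X=0$, it is
affine and nonconstant, since $\sigma<1$. In either case, $L\dot f$ has at
most two zeros in $(0,1)$.

\smallskip
\noindent\emph{Reduction of order.}
Put $k=v^\mu\dot f$ and $W=g\,\theta k-k\,\theta g$. It follows from
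\eqref{eq:normal} that
$$
\theta^2W-\frac{\theta g}g\theta W
+\left(\frac{\theta^2g}g+q\right)W=g\,\mathcal Lk.
$$
On $(0,1)$, let
$$
u=\sqrt g,\quad y=\frac Wu=u^3\,\theta\!\left(\frac{\dot f}f\right),
\quad \Omega=\frac{3\theta^2u}u+q.
$$
The preceding equation and the definition of $E$ take the form
\begin{equation}\label{eq:reduced}
\theta^2y+\Omega y=uv^\mu L\dot f,\quad
\theta^2u+\Omega u=\frac{2E}{u^3}<0,
\end{equation}
where the sign comes from Lemma~\ref{lem:energy}.

The function $u$ continues analytically across $v=1$ with a simple zero.
Equation \eqref{eq:normal} gives $\theta^3g(1)=0$, and hence
$\theta^2u(1)=0$. So $\Omega$ is analytic at $v=1$. It is also analytic at
$v=0$, where
$$
\Omega(0)=\mu_2\mu_3-\frac{\mu^2}4=-\frac{(c-b)^2}4.
$$

\smallskip
\noindent\emph{A positive solution.}
Let $\eta$ solve $\theta^2\eta+\Omega\eta=0$ with $\eta(1)=0$ and
$\eta'(1)=-1$. On any interval $(v_1,1)$ where $\eta>0$,
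$$
\theta(u\,\theta\eta-\eta\,\theta u)=-\eta(\theta^2u+\Omega u)>0.
$$
The function $u\,\theta\eta-\eta\,\theta u$ vanishes at $v=1$, so it is
negative on $(v_1,1)$. Thus $\eta/u$ decreases there, and $\eta$ cannot
vanish at $v_1$ if $v_1>0$. It follows that $\eta>0$ on $(0,1)$ and that
$\eta/u$ is bounded below by a positive constant.

\smallskip
\noindent\emph{Behaviour at the endpoints.}
Put $A=\eta\,\theta y-y\,\theta\eta$. We claim that $y/\eta$ and $A$ tend
to zero at both ends of $(0,1)$. At $v=1$, this follows from
$y=O((1-v)^3)$, because $\eta$ has a simple zero.

At $v=0$, we have $\theta(\dot f/f)=O(v)$ and $u\sim v^{\mu/2}$.
Therefore
$$
\frac y\eta=O(v^{1+\mu}),\quad 1+\mu=\frac{b+c+1}3>0,
$$
and $y$, $\theta y$ are $O(v^{1+3\mu/2})=O(v^{(b+c)/2})$. The equation for
$\eta$ has a regular singular point at zero with the distinct exponents
$\pm(c-b)/2$. So $\eta$ and $\theta\eta$ are $O(v^{-(c-b)/2})$, and
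$A=O(v^b)$. This proves the claim.

\smallskip
\noindent\emph{Counting the zeros.}
Suppose that the derivative of $\dot f/f$ vanishes at a point of $(0,1)$.
Then $y/\eta$ vanishes at that point and at both ends. By Rolle's theorem,
$A=\eta^2\theta(y/\eta)$ has two zeros in $(0,1)$. Since $A$ also vanishes
at both ends, the function
$$
\theta A=\eta uv^\mu L\dot f
$$
has three zeros in $(0,1)$. This contradicts the first step, so
$\dot f/f$ is strictly monotone. Finally, \eqref{eq:taylor} gives
$$
\frac{\dot f}f=\frac{\dot K}K+\frac{1-\sigma}3(1-v)+O((1-v)^2).
$$
As $\sigma<1$, the function is decreasing.
\end{proof}

\end{document}
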